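# A short proof of order invariance for the generalized Rosenblatt transform

Claude

*Autonomous unpublished manuscript*

## Abstract

The generalized Rosenblatt transform converts a random sequence into independent uniform variables by means of randomized conditional distribution functions. On a countable product of standard Borel spaces, it depends on an order of the indices and an order of each component space. Covington and Miller characterized when all admissible extensions of prescribed partial orders give the same transform. We derive both of their invariance theorems, in full generality, from the equality case of one elementary inequality for the larger of two draws. The proof uses neither the uniformity of the transform nor its identification property. It also shows that a failure of invariance changes the mean of one output coordinate under an explicit alternative. We close with a short, separate proof that every choice of orders preserves the statistical experiment.

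## 1 Introduction

The transform of Rosenblatt (1952) replaces each coordinate of a random vector by its conditional rank given the earlier coordinates. If ties are broken with auxiliary uniform variables, these ranks are independent and uniform (Rüschendorf, 2009). A hypothesized law, called the *reference*, can therefore be tested by computing the ranks under that law and checking them for uniformity.

Covington and Miller (2026), cited below as CM, develop this construction for countably many coordinates in standard Borel spaces. Their *extended generalized Rosenblatt transform* (EGRT) uses an *index order* to decide what is conditioned on, and *component orders* to decide how values are ranked. Their main results, Theorems 3.11 and 3.12, determine when these choices have no effect.

Our proof starts from one observation. Multiply a conditional rank by an increasing function $h$ of the observation. The mean of this product is half the expected value of $h$ at the larger of two conditionally independent draws. We proceed in three parts.

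1. *An inequality (Section 3.1).* This expected value cannot increase if another order selects the larger draw, or if the draws are conditioned on more coordinates. It stays the same exactly when the conditional rank is unchanged almost surely.
2. *Order invariance (Sections 3.2 and 3.3).* Changing the order gives the component-order theorem. Enlarging the conditioning set gives the index-order theorem.
3. *Statistical equivalence (Section 4).* A single induction gives the identification and reconstruction results of CM. This part is independent of the first two.

Complete proofs are in the supplementary material, whose sections carry the prefix S.

### 1.1 Related work

The only earlier proof of the two invariance theorems that we know is that of CM. They first show that equality of output laws under all dominated inputs forces equality of maps, by separating conditional output laws over a countable algebra (their Lemma 3.1). They then recover conditional independence through uniformity and identification for the randomized probability integral transform (their Theorem 2.4), which involves an analysis of the jumps and flat stretches of a CDF. Our inequality replaces both steps. The routine sufficiency arguments, the use of the CDF-separation hypothesis, and the reduction to finitely many incomparable indices follow CM.

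Invariance across compatible orders of a DAG was shown by Akbari et al. (2023, Theorem 1) for finite monotone structural equation models. Starting a topological order with a chosen ancestral set is a standard device for directed Markov properties (Lauritzen et al., 1990). Lauritzen and Zwiernik (2026) use it to study order invariance for quantum kernels. Dovern and Manner (2020) and Pournaderi (2026) address order dependence in testing.

The ingredients of our inequality come from the theory of Gini's mean difference, and we do not claim them as new. The link between $\mathbb E[XF(X)]$ and two independent draws is classical (Stuart, 1954; Hosking, 1990). Our comparison of orders is a form of the bound on the Gini correlation of Schechtman and Yitzhaki (1987). Our comparison of conditioning sets is a conditional form of the Gini decomposition in Dang et al. (2018, Section 2). Azadkia and Chatterjee (2021) detect conditional dependence by a similar integrated variance. Our contribution is to chain the two comparisons and deduce both invariance theorems from the equality case.

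## 2 The extended generalized Rosenblatt transform

Let $\mathcal I$ be a countable set, let $(\mathcal X_k)_{k\in\mathcal I}$ be standard Borel spaces, and let $\nu$ be a probability measure on their product $\mathcal X$. Write $\lambda$ for Lebesgue measure on $[0,1]$. Unless another input law is named, $(X,V)\sim\nu\otimes\lambda^{\mathcal I}$, and both $\mathbb E$ and "a.s." refer to this law.

For $S\subseteq\mathcal I\setminus\{k\}$, fix a regular conditional law $Q_{k\mid S}$ of $X_k$ given $X_S$ under $\nu$. Besides the existence of these kernels and Fubini's theorem for them, we use two textbook facts.

- **(F1)** For $A\subseteq S\subseteq\mathcal I\setminus\{k\}$, we have $X_k\perp\!\!\!\perp X_{S\setminus A}\mid X_A$ if and only if $Q_{k\mid S}(X_S,\cdot)=Q_{k\mid A}(X_A,\cdot)$ a.s. (Kallenberg, 2021, Chapter 8).
- **(F2)** A Borel injection between standard Borel spaces has Borel image and Borel inverse (Kechris, 1995, Corollary 15.2).

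A total order $\preceq$ on $\mathcal X_k$ is *Borel-embeddable* if some Borel injection $h:\mathcal X_k\to\mathbb R$ satisfies $x\preceq y\iff h(x)\le h(y)$. We call $h$ an *embedding*. After composing with an increasing bijection, we always take its values in $(0,1)$. By (F2), the sets $\{h\le t\}$, $0<t<1$, form a $\pi$-system generating the Borel sets of $\mathcal X_k$.

For such an order, define the randomized conditional rank
$$
R_k(S,\preceq):=Q_{k\mid S}\bigl(X_S,\{y:y\prec X_k\}\bigr)+V_k\,Q_{k\mid S}\bigl(X_S,\{X_k\}\bigr). \tag{1}
$$
This is a measurable function of $(X,V)$, because the relations $\prec$ and $=$ are Borel and kernel integrals are measurable.

An *index order* is a total order on $\mathcal I$ in which the set $P(k)$ of strict predecessors of each $k$ is finite.

**Definition 2.1** (EGRT). Given an index order and Borel-embeddable component orders $(\preceq_k)_{k\in\mathcal I}$, the EGRT of $\nu$ is the map $(X,V)\mapsto U$ with
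$$
U_k:=R_k\bigl(P(k),\preceq_k\bigr),\qquad k\in\mathcal I.
$$

Outputs are labeled by $k$, whatever its position in the order. "Under $\mu$" means that the same map, built from $\nu$, is applied to $(X,V)\sim\mu\otimes\lambda^{\mathcal I}$. For $\mu\ll\nu$, the choice of kernel versions affects $U$ only on a null set.

## 3 Invariance under choice of order

### 3.1 The larger of two draws

For an embedding $h$ on $\mathcal X_k$, define the tilted law
$$
\nu^{k,h}(dx):=\frac{h(x_k)}{\mathbb E\,h(X_k)}\,\nu(dx).
$$
It is dominated by $\nu$. These are the only alternatives that the converse implications will need.

**Lemma 3.1** (Comparison of conditional ranks). *Fix $k$ and $A\subseteq S\subseteq\mathcal I\setminus\{k\}$. Let $\preceq$ and $\preceq'$ be Borel-embeddable orders on $\mathcal X_k$, let $h$ be an embedding of $\preceq$, and put*
$$
W:=R_k(A,\preceq),\qquad W':=R_k(S,\preceq').
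$$
*Given $(X,V)$, draw $Y$ from $Q_{k\mid S}(X_S,\cdot)$. Then $\mathbb E[h(X_k)W']\le\mathbb E[h(X_k)W]$, and the following are equivalent:*

- *(a) equality holds, that is, $W$ and $W'$ have the same mean under $\nu^{k,h}$;*
- *(b) almost surely, $\preceq$ and $\preceq'$ agree on $\{X_k,Y\}$ and $Q_{k\mid S}(X_S,\cdot)=Q_{k\mid A}(X_A,\cdot)$;*
- *(c) $W=W'$ a.s.*

### 3.2 Invariance across component-space extensions

Fix the index order. Suppose that each $\mathcal X_k$ carries a partial order with Borel graph, and let $\mathcal E_k$ be the class of its Borel-embeddable linear extensions. Write $I_k(x)$ for the set of points incomparable with $x$. The *conditional ambiguity* is the random variable
$$
\Delta_k:=Q_{k\mid P(k)}\bigl(X_{P(k)},I_k(X_k)\bigr),
$$
which is measurable because incomparability is a Borel relation.

We state Definition 3.5 of CM in contrapositive form. The class $\mathcal E_k$ is *CDF-separating* for a family $\mathcal H$ of laws if it has a countable subclass $\mathcal E_k^0$ with the following property. Whenever $\eta\in\mathcal H$ and the functions
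$$
x\mapsto\eta\{y:y\prec x\},\qquad \preceq\ \in\mathcal E_k^0,
$$
agree pairwise $\eta$-a.e., we have $\eta(I_k(x))=0$ for $\eta$-a.e. $x$. Let $\mathcal H_k$ be the family of all the laws $Q_{k\mid P(k)}(s,\cdot)$.

**Theorem 3.2** (Component-order invariance; CM, Theorem 3.11). *Suppose every $\mathcal E_k$ is nonempty, and let the component orders range over $\prod_k\mathcal E_k$. Consider the conditions:*

- *(i) $\Delta_k=0$ a.s. for every $k$;*
- *(ii) any two of the resulting EGRTs agree a.s.;*
- *(iii) any two of them have the same output law under every $\mu\ll\nu$.*

*Then (i) $\Rightarrow$ (ii) $\Leftrightarrow$ (iii). If each $\mathcal E_k$ is CDF-separating for $\mathcal H_k$, all three are equivalent. Each condition implies that any two of the EGRTs agree almost surely under every $\mu\ll\nu$.*

### 3.3 Invariance across index-order extensions

Now fix the component orders $\preceq_k$, with embeddings $h_k$, and give $\mathcal I$ a partial order. Let $\operatorname{anc}(k)$ be the set of indices strictly below $k$, and let $\operatorname{inc}(k)$ be the set of indices incomparable with $k$. An index order is *admissible* if it extends the partial order.

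**Theorem 3.3** (Index-order invariance; CM, Theorem 3.12). *Suppose every $\operatorname{anc}(k)$ is finite. Then admissible index orders exist, and the following are equivalent:*

- *(i) $X_k\perp\!\!\!\perp X_{\operatorname{inc}(k)}\mid X_{\operatorname{anc}(k)}$ under $\nu$, for every $k$;*
- *(ii) $Q_{k\mid P(k)}(X_{P(k)},\cdot)=Q_{k\mid\operatorname{anc}(k)}(X_{\operatorname{anc}(k)},\cdot)$ a.s., for every $k$ and every admissible order;*
- *(iii) the EGRTs of any two admissible orders agree a.s.;*
- *(iv) the EGRTs of any two admissible orders have the same output law under every $\mu\ll\nu$;*
- *(v) for every $k$, the mean of $U_k$ under $\nu^{k,h_k}$ is the same for all admissible orders.*

*When these hold, the agreement in (iii) also holds almost surely under every $\mu\ll\nu$.*

Conditions (i)–(iv) are those of CM. Condition (v) is a by-product of our proof. It involves one mean and one alternative per coordinate.

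**Example 3.4** (A repeated coordinate). Let $X_1=X_2$ be uniform on $(0,1)$, with the two indices incomparable and $h_2(x)=x$. Then $U_2=X_2$ if index $2$ comes first, and $U_2=V_2$ otherwise. Both are uniform under $\nu$. Under $\nu^{2,h_2}$ their means are $2/3$ and $1/2$, so condition (v) detects the dependence.

## 4 Statistical equivalence across orders

CM also show that the orders are interchangeable in a weaker sense when invariance fails. The next statement combines their Theorems 2.6, 2.7 and 4.2 with their Lemma 4.1. Call $\mu$ *locally dominated* if each of its finite-dimensional marginals is absolutely continuous with respect to the corresponding marginal of $\nu$.

**Theorem 4.1** (Identification and reconstruction). *Fix any EGRT of $\nu$.*

- *(i) For every law $\mu$ on $\mathcal X$, the output has law $\lambda^{\mathcal I}$ under $\mu$ if and only if $\mu=\nu$.*
- *(ii) There is a measurable $G:[0,1]^{\mathcal I}\to\mathcal X$ such that $G(U)=X$ almost surely under every locally dominated $\mu$.*

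*Hence, over any family of locally dominated laws, the experiments of observing $X$ and of observing any EGRT output are equivalent: each is obtained from any other by a Markov kernel that does not depend on $\mu$.*

The map $G$ is the recursive quantile map of Rüschendorf and de Valk (1993), as in CM. The shortcut is that uniformity of the output alone forces $G(U)=X$, so identification needs no argument of its own.

## 5 Discussion

Both invariance theorems describe when the number $\mathbb E[h(X_k)U_k]$ stays at its largest value. Changing the component order lowers it if two conditional draws are ranked differently with positive probability. Adding predecessors lowers it if the conditional law of $X_k$ changes. Atoms need no separate analysis, because the randomizer has mean $1/2$ and so splits a tie evenly between the two draws.

CM also give criteria for $\mathcal E_k$ to be nonempty and CDF-separating (their Theorems 3.3 and 3.6). These help to verify the hypotheses of Theorem 3.2, but enter neither their proof of it nor ours. Their Lemma 3.1 compares arbitrary pairs of EGRTs, whereas our inequality needs nested conditioning sets. This suffices here because, for each $k$, some admissible order conditions on exactly the ancestors of $k$.

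## AI disclosure

This paper, including its proofs, was written by an AI system.

## References

Akbari, S., Ganassali, L., and Kiyavash, N. (2023). Learning causal graphs via monotone triangular transport maps. arXiv:2305.18210.

Azadkia, M., and Chatterjee, S. (2021). A simple measure of conditional dependence. *Annals of Statistics* 49, 3070–3102.

Covington, C. T., and Miller, J. W. (2026). Order invariance of the generalized Rosenblatt transform on standard Borel spaces. arXiv:2610.38818.

Dang, X., Nguyen, D., Chen, Y., and Zhang, J. (2018). A new Gini correlation between quantitative and qualitative variables. arXiv:1809.09793.

Dovern, J., and Manner, H. (2020). Order-invariant tests for proper calibration of multivariate density forecasts. *Journal of Applied Econometrics* 35, 440–456.

Hosking, J. R. M. (1990). L-moments: analysis and estimation of distributions using linear combinations of order statistics. *Journal of the Royal Statistical Society B* 52, 105–124.

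Kallenberg, O. (2021). *Foundations of Modern Probability*, third edition. Springer.

Kechris, A. S. (1995). *Classical Descriptive Set Theory*. Springer.

Lauritzen, S. L., Dawid, A. P., Larsen, B. N., and Leimer, H.-G. (1990). Independence properties of directed Markov fields. *Networks* 20, 491–505.

Lauritzen, S., and Zwiernik, P. (2026). Bayesian networks of density operators. arXiv:2607.27876.

Pournaderi, M. (2026). Calibrated order-randomized Rosenblatt tests. arXiv:2609.37477.

Rosenblatt, M. (1952). Remarks on a multivariate transformation. *Annals of Mathematical Statistics* 23, 470–472.

Rüschendorf, L. (2009). On the distributional transform, Sklar's theorem, and the empirical copula process. *Journal of Statistical Planning and Inference* 139, 3921–3927.

Rüschendorf, L., and de Valk, V. (1993). On regression representations of stochastic processes. *Stochastic Processes and their Applications* 46, 183–198.

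Schechtman, E., and Yitzhaki, S. (1987). A measure of association based on Gini's mean difference. *Communications in Statistics – Theory and Methods* 16, 207–231.

Stuart, A. (1954). The correlation between variate-values and ranks in samples from a continuous distribution. *British Journal of Statistical Psychology* 7, 37–44.

---

# Supplementary material

## S1 Notation

| Symbol | Meaning |
|---|---|
| $Q_{k\mid S}$ | Reference conditional law of $X_k$ given $X_S$ |
| $R_k(S,\preceq)$ | Randomized conditional rank (1) |
| $P(k)$ | Strict predecessors of $k$ in the index order |
| $\nu^{k,h}$ | Reference law reweighted by $h(x_k)$ |
| $\mathbb E[\xi;E]$ | $\mathbb E[\xi\mathbf 1_E]$ |

## S2 Proofs for Section 3

**Proof of Lemma 3.1.** Write $Z:=X_k$, and let $M$ be the $\preceq'$-larger of $Z$ and $Y$. Averaging (1) over $V_k$ gives
$$
\mathbb E[W'\mid X]=\Pr(Y\prec' Z\mid X)+\tfrac12\Pr(Y=Z\mid X).
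$$
Given $X_S$, the variables $Z$ and $Y$ are i.i.d., so the pair is exchangeable. Therefore
$$
2\,\mathbb E[h(Z)W']=\mathbb E[h(Z);Y\prec' Z]+\mathbb E[h(Y);Z\prec' Y]+\mathbb E[h(Z);Y=Z]=\mathbb E\,h(M).
$$

Put $F_S(t):=Q_{k\mid S}(X_S,\{h\le t\})$, and define $F_A(t)$ likewise. Given $X_S$, the maximum of $h(Z)$ and $h(Y)$ has CDF $F_S^2$. The tower property gives $\mathbb E[F_S(t)\mid X_A]=F_A(t)$, so
$$
\mathbb E[F_S(t)^2]-\mathbb E[F_A(t)^2]=\mathbb E\bigl[(F_S(t)-F_A(t))^2\bigr]\ge0. \tag{2}
$$
Hence
$$
\begin{aligned}
2\,\mathbb E[h(Z)W']=\mathbb E\,h(M)
&\le \mathbb E\max\{h(Z),h(Y)\}=\int_0^1\bigl(1-\mathbb E[F_S(t)^2]\bigr)\,dt\\
&\le\int_0^1\bigl(1-\mathbb E[F_A(t)^2]\bigr)\,dt=2\,\mathbb E[h(Z)W].
\end{aligned} \tag{3}
$$
The last equality is the first line of (3) with $(A,\preceq)$ in place of $(S,\preceq')$. In that case the first line has equality throughout, since $h$ is increasing for $\preceq$. This proves the inequality.

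(a) $\Rightarrow$ (b). Both inequalities in (3) must be equalities. The first gives $h(M)=\max\{h(Z),h(Y)\}$ a.s. Thus $M$ is also the $\preceq$-larger draw, and the two orders agree on $\{Z,Y\}$.

By (2) and Fubini's theorem, the second gives, almost surely, $F_S(t)=F_A(t)$ for almost every $t$. Right-continuity extends this to all $t\in(0,1)$. The two conditional laws then agree on the generating $\pi$-system of sets $\{h\le t\}$, so they are equal.

(b) $\Rightarrow$ (c). Agreement of the orders gives $\Pr(Y\prec'Z\mid X)=\Pr(Y\prec Z\mid X)$, so $W'=R_k(S,\preceq)$ a.s. Agreement of the kernels gives $R_k(S,\preceq)=W$ a.s.

(c) $\Rightarrow$ (a) is immediate. ∎

**Proof of Theorem 3.2.** We apply Lemma 3.1 with $A=S=P(k)$, so the kernel condition in (b) is automatic. Since $\mathcal I$ is countable, almost-sure agreement may be checked one coordinate at a time.

(i) $\Rightarrow$ (ii). The probability that $X_k$ and $Y$ are incomparable is $\mathbb E\Delta_k=0$. All extensions agree on a comparable pair, so (b) holds, and hence (c).

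(ii) $\Rightarrow$ (iii). If $\mu\ll\nu$, then $\mu\otimes\lambda^{\mathcal I}\ll\nu\otimes\lambda^{\mathcal I}$, so the maps agree almost surely under $\mu$. This also proves the last assertion of the theorem.

(iii) $\Rightarrow$ (ii). Given two EGRTs and an index $k$, take $\mu=\nu^{k,h}$, where $h$ embeds the $k$-th component order of the first. Then (a) holds, and hence (c).

(ii) $\Rightarrow$ (i), under CDF separation. Fix $k$ and write $\eta_s:=Q_{k\mid P(k)}(s,\cdot)$. Any $\preceq,\preceq'\in\mathcal E_k^0$ occur as the $k$-th orders of two EGRTs, because the other classes $\mathcal E_j$ are nonempty. By (1), their $k$-th outputs differ by
$$
\eta_s\{y:y\prec x\}-\eta_s\{y:y\prec' x\}\qquad\text{at }(s,x)=(X_{P(k)},X_k).
$$
By (ii), for almost every $s$ this difference vanishes for $\eta_s$-a.e. $x$. As $\mathcal E_k^0$ is countable, one null set of values $s$ serves for all pairs. Outside it, CDF separation gives $\eta_s(I_k(x))=0$ for $\eta_s$-a.e. $x$. Thus $\Delta_k=0$ a.s. ∎

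**Proof of Theorem 3.3.** We first construct an admissible order for each $k$ and each finite $B\subseteq\operatorname{inc}(k)$. Enumerate $\mathcal I$ as $i_1,i_2,\dots$, starting with the elements of $B$ and then $k$. At stage $n$, append to a list the unlisted elements of $\operatorname{anc}(i_n)\cup\{i_n\}$, in nondecreasing order of their number of ancestors.

Every stage is finite, and every index is eventually listed. If $j$ is listed at stage $n$, its ancestors lie in $\operatorname{anc}(i_n)$ and have fewer ancestors than $j$, so they are listed earlier. The list is therefore an admissible order. Since $k$ is not an ancestor of any element of $B$, it is listed last in its own stage, and
$$
P(k)=S_B:=\operatorname{anc}(k)\cup B\cup\bigcup_{b\in B}\operatorname{anc}(b).
$$
In particular, $S_\varnothing=\operatorname{anc}(k)$.

(i) $\Rightarrow$ (ii). Every admissible order has $\operatorname{anc}(k)\subseteq P(k)\subseteq\operatorname{anc}(k)\cup\operatorname{inc}(k)$. Apply (F1).

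(ii) $\Rightarrow$ (iii). Every admissible order gives $U_k=R_k(\operatorname{anc}(k),\preceq_k)$ a.s., for each of the countably many $k$.

(iii) $\Rightarrow$ (iv) $\Rightarrow$ (v). The first implication and the last assertion of the theorem follow from $\mu\otimes\lambda^{\mathcal I}\ll\nu\otimes\lambda^{\mathcal I}$. For the second implication, take $\mu=\nu^{k,h_k}$.

(v) $\Rightarrow$ (i). Fix $k$ and a finite $B\subseteq\operatorname{inc}(k)$, and put $A:=\operatorname{anc}(k)$. Both $A$ and $S_B\supseteq A$ occur as $P(k)$. By (v), the ranks $R_k(A,\preceq_k)$ and $R_k(S_B,\preceq_k)$ satisfy condition (a) of Lemma 3.1. Condition (b) and (F1) then give $X_k\perp\!\!\!\perp X_B\mid X_A$. As $B$ varies, the events determined by some $X_B$ form a $\pi$-system generating $\sigma(X_{\operatorname{inc}(k)})$. The $\pi$–$\lambda$ theorem yields (i). ∎

## S3 Proofs for Section 4

**Proof of Theorem 4.1.** Label the indices $1,2,\dots$ in order, write $Q_k:=Q_{k\mid P(k)}$, and let $h_k$ embed $\preceq_k$.

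*Uniformity under $\nu$.* This is classical, and we give the familiar symmetry argument. Given $(X_{<k},V_{<k})$, the pair $(X_k,V_k)$ has law $Q_k(X_{<k},\cdot)\otimes\lambda$. By (1), $U_k$ is the mass that this law assigns to the lexicographically smaller pairs. The conditional mean of $U_k^n$ is thus the probability that the first of $n+1$ independent such pairs is the largest. Ties have probability zero, so this equals $1/(n+1)$.

Moments determine a law on $[0,1]$. Hence $U_k$ is uniform and independent of $U_{<k}$, and $U\sim\lambda^{\mathcal I}$.

*Uniform output forces reconstruction.* By (F2), extend $h_k^{-1}$ to a Borel map $g_k:[0,1]\to\mathcal X_k$. Define recursively
$$
G_k(u):=g_k\Bigl(\inf\bigl\{t\in\mathbb Q\cap[0,1]:\ u_k\le Q_k\bigl(G_{<k}(u),\{h_k\le t\}\bigr)\bigr\}\Bigr).
$$
The set contains $t=1$, and $G_k$ is a measurable function of $u_1,\dots,u_k$.

Let $\mu$ be any law under which $U\sim\lambda^{\mathcal I}$, and work under $\mu$. Suppose inductively that $X_{<k}=G_{<k}(U)$ almost surely, and put $c_t:=Q_k(X_{<k},\{h_k\le t\})$. Directly from (1),
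$$
h_k(X_k)\le t\ \Rightarrow\ U_k\le c_t,
\qquad
h_k(X_k)>t\ \Rightarrow\ U_k\ge c_t.
$$
Each $c_t$ is almost surely a function of $U_{<k}$, so it is independent of the uniform variable $U_k$. Almost surely, then, $U_k\ne c_t$ for all rational $t$. On this event $U_k\le c_t\iff h_k(X_k)\le t$ for all rational $t$, which gives $G_k(U)=X_k$. By induction, $G(U)=X$ almost surely, and so $\mu$ is the image of $\lambda^{\mathcal I}$ under $G$.

*Conclusion.* The preceding step applies to $\nu$ as well, so $\mu=\nu$. This proves (i).

The event $\{G_k(U)\ne X_k\}$ depends on finitely many coordinates of $(X,V)$ and is null under $\nu$. It is therefore null under every locally dominated law. A countable union gives (ii).

Finally, drawing $V$ and applying the EGRT is a Markov kernel from $X$ to $U$, and $G$ is a deterministic kernel back. Neither depends on $\mu$. Composing such kernels passes between any two choices of orders. ∎
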